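\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ch}{{\cal H}}
\newcommand{\ce}{{\cal E}}
\newcommand{\cw}{{\cal W}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Phase rigidity at maximum width bifurcation and width gaps for any number of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The states of an open quantum system exchange width when their energies are tuned. Eleuch and Rotter found numerically, for up to four states, that the phase rigidity returns to almost one where this width bifurcation is maximum. We derive the exact law for any number $N$ of states with arbitrary complex symmetric couplings, when all unperturbed energies can be tuned. For connected couplings and almost all unperturbed widths, every local maximum of the largest width is the global one, and the phase rigidity there is exactly one. More generally, a local maximum of the $m$-th largest width at which it is separated from the $m-1$ larger ones is global, and the eigenfunction has exactly $m-1$ imaginary components. We also determine all widths that tuning can reach or approach, with no genericity assumption. They form at most $N$ bands, and a width lies in a gap if and only if one explicit real symmetric matrix is negative definite. This gives the exact critical coupling up to which short-lived and long-lived states stay separated for all energies. When the critical state is nondegenerate and has no vanishing component, the gap closes at a second-order exceptional point, where gap and phase rigidity vanish as a square root.
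\end{abstract}

\maketitle

\section{Introduction}

An open quantum system with time-reversal invariant couplings is described by a complex symmetric Hamiltonian. Its eigenfunctions are in general not orthogonal. The phase rigidity $r$ measures this: it is one for a real eigenfunction and zero at an exceptional point (EP). Near an EP the widths of the states bifurcate, and the resulting separation of time scales has been interpreted as a dynamical phase transition \cite{top}.

Eleuch and Rotter \cite{er} varied the unperturbed energies of two, three and four states at fixed coupling. They observed that $r$ rises to almost one at maximum width bifurcation, and argued that this is generic. Their later papers \cite{er2,er3} give further numerical examples. These studies do not decide whether the value one is exact, whether the effect persists for all $N$, or which states show it. Other analytical work on the phase rigidity describes the opposite regime, close to an EP \cite{wiersig}.

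One part of the explanation is known. No width exceeds the largest eigenvalue of the decay matrix, and a state that reaches this bound is orthogonal to all others, because its eigenvalue lies on the boundary of the numerical range \cite{hj}. Rubies-Bigorda {\it et al.} \cite{rubies} recently gave the detunings that turn a prescribed bright or dark state of an emitter array into an exact eigenstate. A related fact in control theory is that the structured singular value of a complex symmetric matrix equals its norm \cite{yk}. For general matrices this quantity is NP-hard to compute \cite{toker}, and the associated maximization has local maxima that are not global \cite{pd}. All these statements concern the outermost bound. They do not describe the local maxima of the widths in the symmetric case, nor the widths inside the spectrum. For the latter, inertia theorems \cite{os} and enclosures for block matrices \cite{tretter,amt} give sufficient conditions for a gap.

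The aim of the present paper is to settle both points. We show that local maxima are global, find the structure of the eigenfunctions at them, and obtain a gap condition that is necessary as well as sufficient.

In Sect.~\ref{eigen} we introduce the model and a real matrix $Y$ that does not depend on the energies. In Sect.~\ref{eps} we show that widths are not maximum at EPs, and that $Y$ determines the type of a stationary point. Sect.~\ref{max} contains the main result on maximum width bifurcation. The bands of widths and the transition are derived in Sect.~\ref{gaps}. In Sect.~\ref{disc} we apply the results to the systems of \cite{er}, and we conclude in Sect.~\ref{concl}.

\section{Eigenvalues and eigenfunctions of the non-Hermitian Hamiltonian $\ch^{(N)}$}
\label{eigen}

We consider $N\ge2$ states with the Hamiltonian
\begin{equation}
\ch(e)\equiv\ch^{(N)}=\diag(e_1,\dots,e_N)+V-iW .
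\label{ham}
\end{equation}
Here $V$ and $W$ are fixed real symmetric matrices with $V_{jj}=0$ and $W_{jj}=b_j$. The couplings are $\omega_{jk}=V_{jk}-iW_{jk}$, and the energies $e\in\mathbb R^N$ are the tuning parameters. We write the eigenvalues as $\ce=E-iw$ and call $w$ the width. In the notation of \cite{er}, $b_j=-\gamma_j/2$ and $w=-\Gamma/2$. No sign is imposed on $W$, so gain is allowed.

The widths, counted with algebraic multiplicity, are ordered as $w_1(e)\ge\dots\ge w_N(e)$. They do not change under a common shift of the $e_j$, and their sum is ${\rm tr}\,W$. By {\it maximum width bifurcation} we mean a local maximum of $w_1$ or a local minimum of $w_N$. Local extrema need not be strict. The eigenvalues of $W$ are $\beta_1\ge\dots\ge\beta_N$.

For an eigenfunction $\Phi$,
\begin{equation}
w=\frac{\Phi^\dagger W\Phi}{\Phi^\dagger\Phi},\qquad
r=\frac{|\Phi^T\Phi|}{\Phi^\dagger\Phi}.
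\label{wr}
\end{equation}
Thus $r=1$ exactly when $\Phi$ is real up to a phase. Eigenfunctions of different eigenvalues obey $\Phi^T\Phi'=0$, so a state with $r=1$ is orthogonal to them in the usual sense. For a simple eigenvalue $\Phi^T\Phi\neq0$, and we normalize by $\Phi^T\Phi=1$. A vanishing component of a vector is called a {\it node}.

Let $s\in\{+1,-1\}^N$ be a sign pattern. Denote by $P$ and $Q$ the sets of indices with $s_j=+1$ and $s_j=-1$, and put $\nu=|Q|$ and $S=\diag(s)$. Let $U$ be the diagonal matrix with entries $1$ on $P$ and $i$ on $Q$, so that $U^2=S$. For any $\ce=E-iw$ we define
\begin{equation}
L=U(\ch-\ce)U=X-iY ,
\label{L}
\end{equation}
with $X$ and $Y$ real and symmetric. Then $\ch-\ce=U(SL)U^{-1}$, and
\begin{equation}
Y=Y_s(w)=\begin{pmatrix}W_{PP}-w&-V_{PQ}\\-V_{QP}&w-W_{QQ}\end{pmatrix}.
\label{Y}
\end{equation}
The energies do not occur in $Y$. They enter $X$ only through the diagonal elements $X_{jj}=s_j(e_j-E)$. From (\ref{Y}),
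\begin{equation}
Y_s(w')=Y_s(w)-(w'-w)S,\qquad Y_{-s}(w)=-S\,Y_s(w)\,S .
\label{Yprop}
\end{equation}

Suppose that $Y_s(w)x=0$ for a real vector $x$ without nodes. The equation $Xx=0$ then has exactly one solution for the differences $e_j-E$. At these energies
\begin{equation}
\Phi=Ux\quad\mbox{is an eigenfunction with width $w$ and}\quad
r=\frac{|x^TSx|}{x^Tx}.
\label{constr}
\end{equation}

The following counting rule is a form of the inertia theorem \cite{os}. We derive it because the derivation is used again below.

\medskip\noindent{\bf Result 1.} {\it If $Y_s(w)\le0$, then for every $e$ at most $\nu$ widths are larger than $w$, and at most $N-\nu$ are smaller. An eigenvector $v$ of $SL$ that belongs to a state of width exactly $w$ satisfies $Yv=0$. In particular, if $Y_s(w)<0$, exactly $\nu$ widths are larger than $w$ and $N-\nu$ are smaller.}
\medskip

For $v(t)=\exp(-iSLt)\,v$ we have
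\begin{equation}
\frac{d}{dt}\,v(t)^\dagger Sv(t)=-2\,v(t)^\dagger Yv(t)\ge0 .
\label{mono}
\end{equation}
On the spectral subspace of the widths larger than $w$, $v(t)\to0$ for $t\to+\infty$. Hence $v^\dagger Sv\le0$ there. Such a subspace contains no nonzero vector supported on $P$, so its dimension is at most $\nu$. The smaller widths are treated in the same way with $t\to-\infty$. For an eigenvector of width $w$ the left side of (\ref{mono}) vanishes. Then $v^\dagger Yv=0$, and $Y\le0$ gives $Yv=0$.

\section{Exceptional points and stationary widths}
\label{eps}

We first look at an eigenvalue that is multiple but has only one eigenfunction.

\medskip\noindent{\bf Result 2.} {\it Let $\ce$ have algebraic multiplicity $k\ge2$ and geometric multiplicity one. Then there are arbitrarily small changes of $e$ after which an eigenvalue emerging from $\ce$ has a strictly larger width.}
\medskip

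Choose $j$ with $\Phi_j\ne0$, and add a real number $t$ to $e_j$. The characteristic polynomial becomes $p(z)+t\,q(z)$, where $q$ is the $j$-th diagonal cofactor of $\ch-z$. The symmetric matrix $\ch-\ce$ has rank $N-1$, so its adjugate is a nonzero multiple of $\Phi\Phi^T$. Therefore $q(\ce)\ne0$, while $p$ has a zero of order $k$ at $\ce$. The $k$ roots near $\ce$ are
\begin{equation}
z-\ce=(ct)^{1/k}\,[1+o(1)],\qquad c\neq0 .
\end{equation}
The two signs of $t$ give $2k\ge4$ equally spaced directions in the complex plane. At least one of them has a negative imaginary part, which proves the statement.

For simple eigenvalues, $Y$ contains the complete second-order information on the type of a stationary point.

\medskip\noindent{\bf Result 3.} {\it The width $w$ of a simple eigenvalue is stationary in $e$ if and only if every component of the normalized eigenfunction is real or purely imaginary. Suppose that this holds and that there is no node. Write $\Phi=Ux$ with $x$ real, which fixes $s$. Then $Y_s(w)x=0$, and the Hessian $\partial^2w/\partial e_j\partial e_k$ has the same numbers of positive, negative and zero eigenvalues as $Y_s(w)$.}
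\medskip

Change the energies by $t\delta$ and put $D=\diag(\delta)$. Expand the eigenvalue as $\ce+t\ce'+t^2\ce''+\dots$ and the eigenfunction as $\Phi+t\Phi'+\dots$. Perturbation theory gives
\begin{equation}
\ce'=\sum_j\delta_j\Phi_j^2,\qquad
(\ch-\ce)\Phi'=-(D-\ce')\Phi,\qquad
\ce''=\Phi^T(D-\ce')\Phi' .
\label{pert}
\end{equation}
Hence $w$ is stationary exactly when all $\Phi_j^2$ are real. In that case $Lx=0$, and so $Xx=Yx=0$.

Now define $f=S(D-\ce')x$. This vector is real and satisfies $x^Tf=0$, because $x^TSx=1$. Since $x$ has no node, the linear map $\delta\mapsto f$ annihilates only the common shifts. It therefore maps onto the real hyperplane $x^\perp$. With $\Phi'=Uy$, Eq.~(\ref{pert}) reads $Ly=-f$ and $\ce''=f^Ty$.

The kernel of the symmetric matrix $L$ is spanned by the real vector $x$. So $L$ restricts to an invertible matrix $\hat L=\hat X-i\hat Y$ on the complexification of $x^\perp$, and $\hat L$ is symmetric in a real orthonormal basis. It follows that $\ce''=-f^T\hat L^{-1}f$. The coefficient of $t^2$ in the width is
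\begin{equation}
-\im\ce''=f^TCf,\qquad
C=\frac{\hat L^{-1}-(\hat L^{-1})^\dagger}{2i}
=(\hat L^{-1})^\dagger\,\hat Y\,\hat L^{-1}.
\label{hess}
\end{equation}
The matrix $C$ is real and symmetric, because $\hat L^{-1}$ is symmetric. By Sylvester's law it has the inertia of $\hat Y$. The Hessian and $Y$ each have one further null direction, the common shift and $x$ respectively. This proves Result 3.

A link of the same kind between the signs of an eigenfunction and a Morse index is known for Hermitian operators under magnetic perturbations \cite{berk}.

\section{Maximum width bifurcation}
\label{max}

At a local maximum of a width, Result 3 gives $Y_s(w)\le0$. This inequality does not involve the energies, and so Result 1 turns it into a bound for all $e$. This is the mechanism behind our main result.

\medskip\noindent{\bf Result 4.} {\it Let $e^*$ be a local maximum of $w_m$, with value $w$. If $m>1$, suppose that $w_{m-1}(e^*)>w$. Assume that

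(a) no eigenfunction of $\ch(e^*)$ with width $w$ has a node;

(b) the $b_j$ are not all equal to $w$.

\noindent Then $e^*$ is a global maximum of $w_m$. Every eigenvalue of width $w$ is simple, and its normalized eigenfunction has exactly $m-1$ purely imaginary and $N-m+1$ real components. For $m=1$ one has $w=\beta_1$ and $r=1$. For $m>1$ one has $r<1$.}
\medskip

Near $e^*$ the $m-1$ broadest states remain separated from the others. Hence every eigenvalue that emerges from one of width $w$ has a width of at most $w_m(e)\le w$. An eigenspace of dimension two or more contains a vector with a node. By (a) and Result 2, all eigenvalues of width $w$ are therefore simple, and the width of each has a local maximum at $e^*$.

Choose one of them as $\ce$, and let $s$ be the pattern of its eigenfunction. Result 3 gives $Y_s(w)\le0$, and Result 1 gives $\nu\ge m-1$. It remains to show that $\nu\le m-1$.

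Let $v$ be an eigenvector of $SL$ that belongs to any state of width $w$. Its eigenvalue $\mu$ is real. By Result 1, $Yv=0$, and so $Xv=\mu Sv$. Both equations are real and $\mu$ is simple, so we may take $v$ real. Simplicity also gives $v^TSv\ne0$.

Suppose that $v^TSv<0$. The normalized eigenfunction of $\ch$ is then a real multiple of $iUv$, and its pattern is $-s$. Result 3 applied to this state gives $Y_{-s}(w)\le0$. Together with $Y_s(w)\le0$ and (\ref{Yprop}), this forces $Y_s(w)=0$. The diagonal of (\ref{Y}) then gives $b_j=w$ for all $j$, contrary to (b). Thus $v^TSv>0$ for all states of width $w$, and they all have the pattern $s$.

These vectors $v$ are mutually $S$-orthogonal, since they solve $Xv=\mu Sv$ with different $\mu$. Let $v_0$ be a complex linear combination of them, and let $v_1$ lie in the spectral subspace of the smaller widths. Under the evolution in (\ref{mono}), $v_0(t)$ stays bounded and $v_0(t)^\dagger Sv_0(t)$ is constant, while $v_1(t)\to0$ for $t\to-\infty$. Therefore
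\begin{equation}
(v_0+v_1)^\dagger S(v_0+v_1)\ge v_0^\dagger Sv_0\ge0 .
\end{equation}
So $S$ is nonnegative on a subspace of dimension $N-m+1$. This requires $N-m+1\le N-\nu$, and we conclude that $\nu=m-1$.

By Result 1, at most $m-1$ widths exceed $w$ for any $e$. That is, $w_m(e)\le w$ everywhere. The statements on $r$ follow from (\ref{constr}). For $m=1$ the matrix $Y=W-w$ is negative semidefinite and singular, so $w=\beta_1$. This completes the derivation.

Complex conjugation of $\ch$ reverses the sign of all widths. Result 4 therefore holds also for a local minimum of $w_m$ with $m=N$ or $w_{m+1}<w_m$, and the number of imaginary components is then $N-m$. In particular, the longest-lived state has $r=1$ at its minimum.

The conditions (a) and (b) restrict only exceptional systems. We call the couplings {\it connected} if the graph with an edge for each $\omega_{jk}\ne0$ is connected.

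\medskip\noindent{\bf Result 5.} {\it Fix any connected couplings. For all $b=(b_1,\dots,b_N)$ outside a set of Lebesgue measure zero, (a) and (b) hold at every local maximum considered in Result 4. For each $m$ there is at most one such maximum, up to a common shift of the energies. Its imaginary components lie on the $m-1$ basis states with the largest $b_j$.}
\medskip

Let $\cal N$ be the set of all $b$ for which, for some $e$ and $s$, there is an eigenfunction $Ux$ with $x$ real and with a node. We show that $\cal N$ has measure zero. Fix $s$ and the support $J$ of $x$. By connectedness some $k\notin J$ is coupled to $J$. Row $k$ of the eigenvalue equation is the nontrivial linear condition
\begin{equation}
\sum_{j\in J}\omega_{kj}U_{jj}x_j=0 .
\end{equation}
It has no admissible solution if $|J|=1$. Otherwise it leaves at most $|J|-2$ real parameters for $x$, up to scale. The rows $j\in J$ of $Y_s(w)x=0$ give
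\begin{equation}
b_j=w-s_j\sum_{l\ne j}Y_{jl}\,x_l/x_j ,
\end{equation}
where the off-diagonal elements $Y_{jl}$ do not depend on $b$. The $|J|$ numbers $b_j$, $j\in J$, are thus smooth functions of at most $|J|-1$ parameters. There are finitely many choices of $s$ and $J$, so $\cal N$ has measure zero.

Now suppose that (a) fails at $e^*$ for an eigenvalue $\ce$. If its eigenspace has dimension $d\ge2$, choose an eigenfunction $\Phi$ and an index $j$ with $\Phi_j\neq0$, and add a small $t\ne0$ to $e_j$. Any eigenfunction $\Psi$ of the new Hamiltonian for the same $\ce$ obeys $t\Phi_j\Psi_j=0$, as is seen by multiplying its equation by $\Phi^T$. The new eigenspace therefore consists of the old eigenfunctions with $\Psi_j=0$, and it has dimension $d-1$. Since $\ce$ is still an eigenvalue, the new point has $w_m=w$ and is again a local maximum of the kind considered.

After $d-1$ such steps we may assume that $\ce$ has only one eigenfunction, and that this has a node. By Result 2, $\ce$ is simple. By the first statement of Result 3, the eigenfunction has the form $Ux$ with $x$ real. Hence $b\in{\cal N}$.

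We exclude in addition those $b$ for which two $b_j$ coincide, or for which one of the matrices $SY_s(0)$ has a multiple eigenvalue. These sets have measure zero. Indeed, $SY_s(0)$ is $\diag(b)$ plus a fixed matrix, so its discriminant is a polynomial in $b$ that is nonzero for widely separated $b_j$. Now (b) holds, and the kernel of every $Y_s(w)$ has dimension at most one.

At a maximum, $w$ is the global maximum value. The diagonal of $Y_s(w)\le0$ gives $b_j\le w\le b_k$ for $j\in P$ and $k\in Q$. So $Q$ consists of the $m-1$ states with the largest $b_j$. Then $Y_s(w)x=0$ fixes $x$ up to scale, and $Xx=0$ fixes the differences $e_j-E$. This proves Result 5.

The maximum of $w_1$ exists whenever $W$ has a real eigenvector $u$ for $\beta_1$ without nodes. By (\ref{constr}) it is located at
\begin{equation}
e_j=E-(Vu)_j/u_j ,
\label{opt}
\end{equation}
which are the detunings found in \cite{rubies}.

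The maximum need not be hit exactly. Let $\beta_1>\beta_2$, let $\Phi$ and $u$ have unit length, and put $p=|u^T\Phi|^2$. Eq.~(\ref{wr}) gives $w\le p\beta_1+(1-p)\beta_2$, and the triangle inequality gives $r\ge p-(1-p)$. Hence, for every state and every $N$,
\begin{equation}
1-r\le\frac{2(\beta_1-w)}{\beta_1-\beta_2}.
\label{robust}
\end{equation}

\section{Width gaps and dynamical phase transitions}
\label{gaps}

Let $\cw$ be the closure of the set of all widths $w_k(e)$, with $1\le k\le N$ and $e\in\mathbb R^N$. In this section $V$ and $W$ are arbitrary.

\medskip\noindent{\bf Result 6.} {\it A real number $w$ lies outside $\cw$ if and only if $w\neq b_j$ for all $j$ and}
\begin{equation}
Y_s(w)<0\qquad\mbox{\it for}\quad s_j={\rm sign}(w-b_j).
\label{crit}
\end{equation}
\medskip

If (\ref{crit}) holds, then $Y_s<0$ on an interval around $w$, and Result 1 excludes all widths in this interval. The converse is derived in three steps. Call a matrix $K$ {\it regular} if all principal minors of $K+\diag(e)$ are nonzero for all real $e$.

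First, if $w\notin\cw$, then $K=V-i(W-w)$ is regular. Suppose that the minor on a set $J$ vanishes for some energies. Keep these, and put $e_k=\Lambda$ for $k\notin J$. For $\Lambda\to\infty$,
\begin{equation}
\Lambda^{|J|-N}\det(\ch-z)\to\det(\ch_{JJ}-z)
\end{equation}
locally uniformly in $z$. By Hurwitz's theorem an eigenvalue of $\ch$ tends to $-iw$, which contradicts $w\notin\cw$. The minors of order one show that $\im K_{jj}=w-b_j\ne0$.

Second, a regular matrix stays regular when $|\im K_{jj}|$ is increased at fixed sign. The argument is of the type used for polynomials with the half-plane property \cite{cosw}. For $j\in J$ let
\begin{equation}
F_J(e)=\frac{\det\,(K+\diag e)_{JJ}}{\det\,(K+\diag e)_{J'J'}},\qquad J'=J\setminus\{j\},
\end{equation}
where the empty determinant is one. This function is $e_j$ plus a term that is independent of $e_j$. It has no zero for real $e$, so its imaginary part never vanishes and has a constant sign. When the energies in $J'$ tend to infinity, $F_J\to e_j+K_{jj}$. The constant sign is therefore $s_j={\rm sign}\im K_{jj}$. Adding $is_jt$ with $t\ge0$ to $K_{jj}$ adds the same number to $F_J$, so the minors that contain $j$ remain nonzero. The other minors do not change. Applying this to each $j$ in turn, we find that $K+itS$ is regular for every $t\ge0$.

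Third, suppose that $Y_s(w)$ has an eigenvalue $t\ge0$. Let $x$ be a real eigenvector, with support $J$. From (\ref{L}) with $E=0$,
\begin{equation}
U\,(K+itS+\diag e)\,U=X-i\,[Y_s(w)-t].
\end{equation}
The imaginary part of the $JJ$ block annihilates $x_J$. We can choose the $e_j$, $j\in J$, so that its real part does as well. Then a principal minor vanishes, which contradicts the second step. Hence $Y_s(w)<0$, and Result 6 is proved.

Let $G_\nu$ be the set of all $w$ that satisfy (\ref{crit}) with $\nu$ minus signs. For given $\nu$ only one pattern can occur, with $Q$ formed by the $\nu$ largest $b_j$. Since $Y_s(w)$ is affine in $w$, each $G_\nu$ is an open interval, possibly empty. These gaps are disjoint. The outer ones are $G_0=(\beta_1,\infty)$ and $G_N=(-\infty,\beta_N)$. Thus $\cw$ consists of at most $N$ closed bands.

Consider a nonempty inner gap $G_\nu=(w^-,w^+)$. By Result 1, exactly $\nu$ widths lie above it for every $e$. Its end points lie in no gap, so by Result 6 they belong to $\cw$. Therefore
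\begin{equation}
\sup_e w_{\nu+1}(e)=w^-,\qquad \inf_e w_\nu(e)=w^+ .
\label{edges}
\end{equation}
Conversely, if $\sup w_{\nu+1}<\inf w_\nu$, then $G_\nu$ is nonempty by Results 6 and 1. An open gap is thus equivalent to a separation into $\nu$ short-lived and $N-\nu$ long-lived states that no tuning can remove. The maxima of Result 5 are lower gap edges: there $Y\le0$ has the single null vector $x$ with $x^TSx>0$, so $Y-\epsilon S<0$ for small $\epsilon>0$.

To follow the closing of a gap, replace $V$ by $gV$ with $g\ge0$. Fix $1\le\nu\le N-1$, and let $Q$ contain the $\nu$ largest $b_j$. Let $\alpha^-$ be the largest eigenvalue of $W_{PP}$, and $\alpha^+$ the smallest eigenvalue of $W_{QQ}$. We assume $V_{PQ}\ne0$, since otherwise $g$ drops out of (\ref{Y}).

\medskip\noindent{\bf Result 7.} {\it The gap $G_\nu$ is open if and only if $\alpha^-<\alpha^+$ and $g<g_c$, where
\begin{equation}
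g_c=\sup_{\alpha^-<w<\alpha^+}
\big\|(w-W_{PP})^{-1/2}\,V_{PQ}\,(W_{QQ}-w)^{-1/2}\big\|^{-1}
\label{gc}
\end{equation}
and the norm is the operator norm. At $g=g_c$ there is a width $w_c$ for which $Y_s(w_c)$ is negative semidefinite and singular. Suppose that its kernel is spanned by one real unit vector $x$ without nodes. Then $\ch$ has an EP of order exactly two at the energies given by $Xx=0$. Moreover, there are constants $A,B>0$ such that, for $h=g_c-g\downarrow0$,
\begin{equation}
w^\pm=w_c\pm\sqrt{Bh/A}+O(h),\qquad r^\pm=2\sqrt{ABh}+O(h).
\label{sqrt}
\end{equation}
Here $r^\pm$ are the phase rigidities of the states at the two gap edges.}
\medskip

The first statement is the Schur complement criterion for $Y_s(w)<0$. Let $\lambda(w,g)$ be the largest eigenvalue of $Y_s(w)$. It is convex in $w$ and tends to $+\infty$ for $w\to\pm\infty$. Its minimum over $w$ is continuous in $g$, negative for $g<g_c$ and nonnegative for $g\geq g_c$. So the minimum vanishes at $g_c$, and we call its position $w_c$.

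Under the stated assumption $\lambda$ is analytic near $(w_c,g_c)$, and $\partial_w\lambda=-x^TSx=0$ at this point. Thus $Sx$ is a nonzero vector in $x^\perp$, where the restriction $\hat Y$ of $Y$ is negative definite. Perturbation theory and $x^TYx=0$ give
\begin{align}
A&=\tfrac12\,\partial_w^2\lambda=(Sx)^T(-\hat Y)^{-1}Sx>0,\\
B&=\partial_g\lambda
=g_c^{-1}\big[x_P^T(w_c-W_{PP})x_P+x_Q^T(W_{QQ}-w_c)x_Q\big].
\end{align}
Both terms in $B$ are nonnegative. If the first one vanished, $(x_P,0)$ would be a null vector of $Y$ with a node. Hence $B>0$. With $\eta=w-w_c$ we have
\begin{equation}
\lambda=A\eta^2-Bh+O(|\eta|^3+|\eta h|+h^2),
\end{equation}
and the zeros of $\lambda$ are the $w^\pm$ in (\ref{sqrt}). The null vectors at $w^\pm$ are close to $x$ and have no nodes. By (\ref{constr}) they give eigenfunctions with $r^\pm=|\partial_w\lambda(w^\pm,g)|$, which is the second formula in (\ref{sqrt}).

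It remains to find the order of the EP. If $Lv=0$, then $v^\dagger Yv=0$, so the kernel of $L$ is spanned by $x$. The range of $L$ is $\{f:x^Tf=0\}$. It contains $Sx$, so there is a vector $y$ with $SLy=x$. This Jordan chain can be continued only if $x^TSy=0$. However,
\begin{equation}
\im(y^\dagger Sx)=\im(y^\dagger Ly)=-y^\dagger Yy>0,
\end{equation}
because $y$ is not a multiple of $x$. The chain therefore has length two.

\section{Discussion of the results}
\label{disc}

\subsection{$N=2$ states}

For $W_{12}\neq0$, Eq.~(\ref{opt}) places the maximum width bifurcation at
\begin{equation}
e_1-e_2=(b_1-b_2)\,V_{12}/W_{12}.
\end{equation}
Both eigenfunctions are real there. The orthogonality seen in \cite{er} is thus exact in this model.

The inner gap is open if and only if $|b_1-b_2|>2|{\rm Re}\,\omega_{12}|$, whatever the value of $\im\omega_{12}$. For real coupling the threshold is the EP condition of \cite{er}. Take $b_{1,2}=\pm b$, real $\omega_{12}$ with $|\omega_{12}|<b$, and $e_1=e_2$. The broader state then has $w=(b^2-\omega_{12}^2)^{1/2}$ and $r=w/b$, so the bound (\ref{robust}) is attained.

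Condition (b) of Result 4 is needed. For $b_1=b_2$ and imaginary coupling, both widths are constant in the region $|e_1-e_2|>2|\omega_{12}|$. Every point of this region is a local maximum with $r<1$, but the widths do not bifurcate there at all. Condition (a) is needed as well. Add to this system an uncoupled third state with a width between $b_1$ and $b_1+|\omega_{12}|$. Then $w_1$ has a local maximum that is not global.

\subsection{$N>2$ states}

In the doorway model of \cite{er}, only the couplings $\omega_{1j}$ are present. Suppose that they are all nonzero and that $b_2,\dots,b_N$ are distinct. Then no eigenfunction has a node, for any $e$. Indeed, if $\Phi_1\ne0$, row $j$ of the eigenvalue equation forces $\Phi_j\ne0$. If $\Phi_1=0$, the support is a single state $j$ with $b_j=w$, and this contradicts row 1. Result 4 therefore holds for this model without any exceptional set. If all $\im\omega_{1j}\ne0$, the maximum of $w_1$ exists. This follows from the Perron--Frobenius theorem after a change of signs of the basis states.

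Let the doorway state have the largest $b_j$. By Result 6, one short-lived state stays separated for all energies if and only if
\begin{equation}
\sum_{j\ge2}\frac{({\rm Re}\,\omega_{1j})^2}{w-b_j}<b_1-w
\qquad\mbox{for some}\quad w>\max_{j\ge2}b_j .
\end{equation}
For $b_2=\dots=b_N$ this becomes $b_1-b_2>2\,[\sum_j({\rm Re}\,\omega_{1j})^2]^{1/2}$.

Our results also limit the claim that $r\to1$ is generic along a sweep with one parameter. A state with $r=1$ is a common real eigenvector of $W$ and $\diag(e)+V$. Suppose that $W$ has simple eigenvalues and that its eigenvectors have no nodes. By (\ref{opt}), a state with $r=1$ then exists at no more than $N$ points in the $(N-1)$-dimensional space of energy differences. For $N\ge3$ a general line misses these points.

The many-level examples of \cite{er} are special, because all their nonzero couplings are equal. Then $V=\kappa\,(W-\diag b)$ with a real $\kappa$, and
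\begin{equation}
\ch=\diag(e-\kappa b)+(\kappa-i)\,W .
\end{equation}
All eigenfunctions can be chosen real when $e_j-\kappa b_j$ does not depend on $j$. In Fig.~5 and the left panel of Fig.~7 of \cite{er}, $\kappa=0$, and the sweep parameter $a$ meets this condition at $a=2/3$. In Fig.~6, $\kappa=-1$, and the condition is met at $a=0.49$ (left) and $a=0.495$ (right). In the right panel of Fig.~7 it would require both $a=0.495$ and $a=0.5$. Along that sweep $w_1$ stays strictly below $\beta_1$, and the return of the phase rigidities is only approximate.

\section{Conclusions}
\label{concl}

The rise of the phase rigidity at maximum width bifurcation is an exact property of complex symmetric Hamiltonians of any size, provided that all energy differences are tuned and the exceptional cases of Sect.~\ref{max} are excluded. It follows from linear algebra alone. It is the case $m=1$ of a general rule: at its separated maximum, the $m$-th broadest state has $m-1$ imaginary components, and this maximum is global. Since $i\ch$ is again of the form (\ref{ham}) up to a diagonal term, the same statements hold for level repulsion when the unperturbed widths are tuned at fixed energies.

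The same real matrix $Y$ decides which widths can occur. It gives the dynamical phase transition a definition that does not depend on a chosen sweep, namely the closing of a width gap, together with the exact threshold (\ref{gc}). In the nondegenerate case the transition takes place at a second-order EP, however many states are involved.

Two kinds of extrema are not classified here. These are the maxima of $w_m$ at which it equals $w_{m-1}$, and the local maxima of the difference $w_1-w_N$ for couplings with unequal phases. Also, the absence of false maxima does not prevent a search from running off to infinite detuning.

\end{document}
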